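\documentclass[preprint,amsfonts,amsmath,amssymb,eqsecnum,aps,floatfix]{revtex4}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\twob}{\overline{\mathbf{2}}}

\begin{document}

\title{Integer-Charged Quarks with Unbroken Color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct renormalizable gauge theories with group $K\times U(2)$, $K$
semisimple, in which every quark has the integer $U(2)$ charges of a lepton or
a conjugate lepton. Color is unbroken, and the photon couples to quarks with
strengths equal to the fractions of generations of the two kinds. For equal
numbers of quark and lepton generations, anomaly cancellation fixes these
fractions at $2/3$ and $1/3$. The smallest model has $K=SU(7)\times SU(4)$ and
three generations. It reduces to the Standard Model at low energy, has an
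exactly stable proton, and displays the integer charges at large momentum
transfer. It is also optimal: any three-generation model of this kind has at
least fourteen weak doublets, and with fourteen its gauge algebra contains
$su(7)\oplus su(4)$. The earlier proposal of a single strong representation
paired with $\two\oplus\twob$ is shown to fail for every $K$.

Enlarging $K$ to $SU(7)\times SU(7)$ places all quarks and leptons in two
multiplets with conjugate electroweak charges. No Goldstone bosons remain in
the spectrum, and the proton is still stable.
\end{abstract}

\maketitle

\section{Introduction}

The charge that a field carries under one factor of the gauge group can differ
from its coupling to the photon. LaChapelle \cite{L1,L2,L3} proposed using such
a difference to give quarks the integer charges of leptons. He placed these
``iquarks'' in the $(\mathbf3,\two)\oplus(\mathbf3,\twob)$ of
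$SU(3)\times U(2)$ and multiplied their kinetic terms by weights $\kappa^\pm$
with $\kappa^++\kappa^-=1$. The anomaly condition
\begin{equation}\label{old}
3\kappa^+-3\kappa^--1=0
\end{equation}
then gave the couplings $2/3$ and $-1/3$. As Section~\ref{sec2} explains,
weights in a kinetic term cannot have this effect. This paper gives a mechanism
that does, derives (\ref{old}) from it, and finds the smallest theory with
integer-charged quarks of this kind.

An example shows the idea. Take two color triplets of weak doublets with charges
$(1,0)$, and one with charges $(0,-1)$. Add one component to the first two to
make a septet of $SU(7)$, and one to the third to make a quartet of $SU(4)$. A
scalar vacuum that identifies the three triplets shifts their charges to a
common value. The shift comes from a traceless generator, and the shifts of the
two added components cancel if those components pair up in a mass term. The
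shifts of the triplets therefore sum to zero. Their common charge is the
average, $(2/3,-1/3)$.

In the Standard Model (SM), anomaly cancellation also fixes the quark charges
once the representations are given \cite{GM,MRW}. There the charges are
fractional from the outset, and the number of generations is unconstrained. Here
every field has integer intrinsic charge, and the denominator $3$ counts
generations.

The results are as follows. Proposition~1 excludes the matter content of
\cite{L1}, and its analogue for any semisimple strong group. Theorem~1 gives
consistent models for any number $N\geq3$ of colors. For these models we also
answer the question, raised in \cite{L1}, of how iquarks depart from the SM at
large momentum transfer. Theorem~2 proves that the models are minimal among all
semisimple groups and representations, and classifies the minimal
three-generation doublet spectra. Section~\ref{sec4} realizes, by the Higgs
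mechanism, the suggestion of \cite{L1} that quarks and leptons are one field.
Statements about spectra and amplitudes hold at tree level. No fit to data is
attempted.

Several ingredients have earlier sources. Han and Nambu \cite{HN} obtained
fractional charges as averages over color. In their model, and in its gauged
form \cite{PS}, electric charge does not commute with color, which shows up in
two-photon processes \cite{W}. Here the average is over generations and the
photon commutes with color. Hypercharge mixes with an enlarged color group in
\cite{PS,FH}, and Fonseca \cite{F} pads multiplets with heavy singlets to make
hypercharge traceless. Two strong groups for different generations appear in
topcolor \cite{Hi}. Anomaly cancellation between generations in the ratio $2:1$
is the basis of the 3-3-1 models \cite{PP,Fr}.

The closest precedent is the model of Dong, Hung and Loi \cite{DHL}, who use
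that ratio to split hypercharge into two Abelian charges. The size of their
family-dependent charge is a free parameter. Here there is a single Abelian
factor, its charges are integers, and the fractions are computed. To our
knowledge the models below, the obstruction and the classification are new.

\section{Intrinsic Charge and Coupling Strength}\label{sec2}

Let the gauge group be $G=K\times U(2)$, and let $Y_0$ generate the center of
$U(2)$. The \emph{intrinsic charge} $Q_0=T_3+Y_0$ is an integer in every
representation. It equals $(1,0)$ on the $\two$ and $(0,-1)$ on the $\twob$.

Consider first a weighted kinetic term
$i\overline\psi Z\gamma^\mu D_\mu\psi$, with $Z$ a constant positive matrix.
Gauge invariance makes $Z$ commute with $G$, so $\psi\to Z^{-1/2}\psi$ removes
it. If the $(\mathbf3,\two)$ and $(\mathbf3,\twob)$ are independent fields,
their couplings are therefore integers. With one lepton doublet, the
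$[SU(2)]^2U(1)$ anomaly is then $\frac32-\frac32-\frac12\neq0$.

In \cite{L1,L3} the two fields are instead taken to determine each other. The
two representations are neither equivalent nor conjugate, however, so by Schur's
lemma no real-linear identification of them is gauge covariant. One can identify
them as multiplets of $SU(3)\times SU(2)$ alone. The weighted sum is then a
single kinetic term with hypercharge $(\kappa^+-\kappa^-)/2=1/6$. This is the SM
quark doublet, and it is not invariant under $U(2)$ with integer charges.

Mixing of gauge fields does separate charge from coupling. Suppose $G$ breaks
so that color lies in $K$, weak isospin is untouched, and
\begin{equation}\label{Y}
Y=Y_0+X,\qquad Q=Q_0+X,
\end{equation}
where $X$ is a generator of $K$ commuting with color. The photon couples to $Q$.
If $K$ had an Abelian factor, the split (\ref{Y}) would be a convention. We
therefore take $K$ compact, connected and semisimple. Then $Y_0$ spans the
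center of the gauge algebra, and $\tr X=0$ in every representation of $K$.

We call such a theory an \emph{iquark model} with $n\geq1$ generations if two
conditions hold. First, its weak doublets, written as left-handed fields, form
\begin{equation}
(R_+\otimes\two)\oplus(R_-\otimes\twob)
\end{equation}
for some representations $R_\pm$ of $K$. Second, under color and $Y$ these
doublets consist of $n$ copies of $\mathbf3_{1/6}\oplus\mathbf1_{-1/2}$ and a
self-conjugate remainder. The remainder must be self-conjugate if it is to
acquire mass without breaking the SM group.

The content of \cite{L1} uses just one nontrivial representation of $K$. No
choice of group or of symmetry breaking can rescue this.

\medskip\noindent\textbf{Proposition 1.} \emph{There is no iquark model in which
$R_+$ and $R_-$ consist only of singlets and of copies of one representation
$\rho$ and its conjugate.}\medskip

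To prove this, define three sums over doublets:
\begin{gather}
I_0=\tr Y,\qquad
I_1=\sum_{\mathbf1:\;Y\in\frac12+\Z}(-1)^{Y-1/2},\nonumber\\
I_3=\sum_{\mathbf3:\;Y\in\frac16+\Z}(-1)^{Y-1/6}
-\sum_{\overline{\mathbf3}:\;Y\in-\frac16+\Z}(-1)^{Y+1/6}.
\end{gather}
Each changes sign under conjugation, so the remainder does not contribute. An
iquark model thus has $(I_0,I_1,I_3)=(0,-n,n)$.

Let $m=\dim\rho$. On $\rho\otimes\two$ we have $Y=X+\frac12$, and the three sums
are $(m/2,\sigma_1,\sigma_3)$ with
\begin{equation}
\sigma_1=\sum_{\mathbf1:\;X\in\Z}(-1)^X,\qquad
\sigma_3=\sum_{\mathbf3:\;X\in-\frac13+\Z}(-1)^{X+1/3}
+\sum_{\overline{\mathbf3}:\;X\in\frac13+\Z}(-1)^{X-1/3}.
\end{equation}
These are unchanged by $\rho\to\overline\rho$. Hence $\overline\rho\otimes\two$
gives the same values, while $\rho\otimes\twob$ and $\overline\rho\otimes\twob$
give their negatives. A $K$-singlet $\two$ gives $(\frac12,1,0)$.

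Let $a$ be the number of copies of $\rho$ or $\overline\rho$ in $R_+$ minus the
number in $R_-$, and let $c$ be the same difference for singlets. Then
\begin{equation}
am+c=0,\qquad a\sigma_1+c=-n,\qquad a\sigma_3=n.
\end{equation}
Since $n\neq0$, it follows that $\sigma_3=m-\sigma_1$. If $\rho$ contains $t$
triplets and antitriplets in all, then $m-\sigma_1\geq3t\geq3|\sigma_3|$. So
$\sigma_3=0$, which contradicts $n\neq0$.

\section{Hadronic Constituents}\label{sec3}

Proposition~1 suggests assigning the $\two$ and the $\twob$ to different strong
groups. We leave the numbers of colors and of generations free, so that the
anomaly condition can act on them.

\subsection{The Model}\label{model}

Fix integers $N\geq3$, $n_\pm\geq1$ and $n_\ell\geq0$, and put
\begin{equation}
n=n_++n_-,\qquad \kappa^\pm=\frac{n_\pm}{n},\qquad N_\pm=Nn_\pm+1.
\end{equation}
Take $K=SU(N_+)\times SU(N_-)$, with defining representations $E_\pm$. The
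fermions are listed in Table~\ref{tab}. Their kinetic terms are canonical.

\begin{table}[h]
\begin{tabular}{|l|ccc|ccc|ccc|}
\hline
fermions&$H^+_L$&$h^+_R$&$\xi_R$&$H^-_L$&$\zeta_R$&$h^-_R$&$L_L$&$\nu_R$&$l_R$\\
\hline\hline
$Q_0$&$(1,0)$&$1$&$0$&$(0,-1)$&$0$&$-1$&$(0,-1)$&$0$&$-1$\\
$SU(N_+)$&$N_+$&$N_+$&$N_+$&1&1&1&1&1&1\\
$SU(N_-)$&1&1&1&$N_-$&$N_-$&$N_-$&1&1&1\\
\hline
\end{tabular}
\caption{Fermion content. The last three fields occur $n_\ell$ times.}
\label{tab}
\end{table}

Let $a=1,\dots,n_+$ and $b=1,\dots,n_-$ be two separate sets of labels, and let
$i,j$ run over their union. The scalars are the usual doublet $\Phi$, matrices
$\Sigma_{ba}:E_+\to E_-$ of intrinsic charge $-1$, and a neutral matrix
$S\in E_+\otimes E_-$. An element $(\gamma_+,\gamma_-,w)\in G$ acts by
\begin{equation}
\Sigma_{ba}\to(\det w)^{-1}\gamma_-\Sigma_{ba}\gamma_+^\dagger,\qquad
S\to\gamma_+S\gamma_-^T.
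\end{equation}
We measure $\Sigma$ and $S$ in units of a scale $f$. Define
$P_{aa'}=\Sigma_{1a}^\dagger\Sigma_{1a'}$ and
$P'_{bb'}=\Sigma_{b1}\Sigma_{b'1}^\dagger$. The potential is $\lambda f^4$, with
$\lambda>0$, times the sum of the squared norms of
\begin{subequations}\label{pot}
\begin{gather}
\Sigma_{ba}^\dagger\Sigma_{b'a'}-\delta_{bb'}P_{aa'},\qquad
\Sigma_{ba}\Sigma_{b'a'}^\dagger-\delta_{aa'}P'_{bb'},\label{pa}\\
\textstyle\sum_aP_{aa}+SS^\dagger-1,\qquad \sum_bP'_{bb}+S^TS^*-1,\label{pb}\\
\Sigma_{ba}S,\qquad S^*\Sigma_{ba},\qquad \tr S^\dagger S-1.\label{pc}
\end{gather}
\end{subequations}
It is quartic and gauge invariant. Appendix~\ref{app} shows that its minima form
a single gauge orbit, and that all modes transverse to the orbit are massive. A
representative minimum is
\begin{equation}\label{vac}
E_\pm=(\C^{n_\pm}\otimes\C^N)\oplus\C e_\pm,\qquad
\Sigma_{ba}=|b\rangle\langle a|\otimes1_N,\qquad S=e_+e_-^T,
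\end{equation}
with $e_\pm$ unit vectors.

To find the unbroken group, note that preserving $S$ requires
$\gamma_\pm e_\pm=z^{\pm1}e_\pm$ for a phase $z$. Preserving every $\Sigma_{ba}$
then requires
\begin{equation}
\gamma_+=\Bigl(1\otimes\frac{u}{\det w}\Bigr)\oplus z,\qquad
\gamma_-=(1\otimes u)\oplus z^{-1},\qquad u\in U(N).
\end{equation}
The condition $\det\gamma_-=1$ gives $z=(\det u)^{n_-}$. The condition
$\det\gamma_+=1$ leaves
\begin{equation}\label{G0}
G_0=\bigl\{(u,w)\in U(N)\times U(2):\;(\det u)^n=(\det w)^{Nn_+}\bigr\}.
\end{equation}
The Lie algebra of $G_0$ is $su(N)\oplus su(2)\oplus u(1)$. Its $U(1)$ is
$w=e^{i\alpha/2}$, $u=e^{i\kappa^+\alpha}$. This has the form (\ref{Y}), with
\begin{equation}\label{X}
X|_{E_+}=\mathrm{diag}(-\kappa^-,\dots,-\kappa^-,x),\qquad
X|_{E_-}=\mathrm{diag}(\kappa^+,\dots,\kappa^+,-x),
\end{equation}
where $x=Nn_+n_-/n$.

The fermion components along $e_\pm$ become heavy through
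\begin{equation}
\mathcal L_S=S^*_{AB}\,f\bigl(\lambda_1H^{+A}_L\epsilon H^{-B}_L
+\lambda_2h^{+A}_Rh^{-B}_R+\lambda_3\xi^A_R\zeta^B_R\bigr)+h.c.
\end{equation}
Here $\epsilon$ contracts isospin indices, and spinor contractions are implied.
The result is a Dirac doublet with charges $(x+1,x)$ and two Dirac singlets with
charges $x+1$ and $x$. The remaining components are $n$ generations of quarks.

For their Yukawa couplings, define operators on $E_+\oplus E_-$ by
\begin{equation}
\Pi_{ba}=\Sigma_{ba},\quad\Pi_{ab}=\Sigma_{ba}^\dagger,\quad
\Pi_{aa'}=P_{aa'},\quad\Pi_{bb'}=P'_{bb'}.
\end{equation}
In the vacuum, $\Pi_{ij}=|i\rangle\langle j|\otimes1_N$. Write
$H_L=H_L^+\oplus H_L^-$, $U_R=h_R^+\oplus\zeta_R$ and $D_R=\xi_R\oplus h_R^-$.
Then
\begin{equation}\label{yuk}
\mathcal L_{\rm Yukawa}=-\sum_{i,j}\bigl(
y^u_{ij}\,\overline H_L\Pi_{ij}\widetilde\Phi\,U_R
+y^d_{ij}\,\overline H_L\Pi_{ij}\Phi\,D_R\bigr)+h.c.
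\end{equation}
is gauge invariant and gives arbitrary quark Yukawa matrices. The leptons couple
to $\Phi$ as in the SM, and $\Phi$ has its usual potential with vacuum value
$v\ll f$.

The operators in (\ref{yuk}) have dimension five and six, but they can be
generated by renormalizable ones. Introduce doublets $\Phi_{ij}$ transforming
like $\Pi_{ij}\Phi$. Add to the potential $f^2$ times the squared norms of
\begin{equation}
\Phi_{ba}-\Pi_{ba}\Phi,\quad\Phi_{ab}-\Pi_{ab}\Phi,\quad
\Phi_{aa'}-\Pi_{ab_0}\Phi_{b_0a'},\quad\Phi_{bb'}-\Pi_{ba_0}\Phi_{a_0b'},
\end{equation}
for fixed labels $a_0,b_0$. These terms are at most quartic. In the vacuum
(\ref{vac}) they vanish exactly when $\Phi_{ij}=\Pi_{ij}\Phi$, so one doublet
stays light. Now replace $\Pi_{ij}\Phi$ in (\ref{yuk}) by $\Phi_{ij}$, and
$\Pi_{ij}\widetilde\Phi$ by the conjugate of $\Phi_{ji}$. The normalization of
the light doublet is absorbed into $y^{u,d}$.

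Two features of the construction deserve comment.
\begin{itemize}
\item The special form of (\ref{pot}) is not a tuning. Since the transverse
Hessian is positive, a small invariant perturbation has a unique nearby minimum
in the normal slice at (\ref{vac}). By uniqueness, $G_0$ fixes that minimum, and
a point of the slice has no larger stabilizer.

\item The element $(u,w)=(e^{2\pi i/Nn},1)$ lies in $G_0$ and survives
electroweak breaking. It acts on light fields as $e^{2\pi iB/n}$, where $B$ is
baryon number. Hence every operator of every dimension obeys
$\Delta B\equiv0\pmod n$. For $n=3$ the proton is stable and
neutron--antineutron oscillation is forbidden. Gauged baryon triality is known
from other models \cite{BGW,DGT}; here it follows from (\ref{G0}).
\end{itemize}

\subsection{Currents and Anomalies}

By (\ref{Y}) and (\ref{X}), the quarks in $E_+$ have charges $(1,0)-\kappa^-$,
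and those in $E_-$ have $(0,-1)+\kappa^+$. Both equal $(\kappa^+,-\kappa^-)$.
The quark part of the electromagnetic current is therefore
\begin{equation}\label{current}
j^{(A)}_\mu=e\sum_{i}\bigl(\kappa^+\,\overline u_i\gamma_\mu u_i
-\kappa^-\,\overline d_i\gamma_\mu d_i\bigr).
\end{equation}
Each coupling is the average of the intrinsic charges over the generations. The
weak currents are those of $T_\pm$ and $T_3-Q\sin^2\theta_W$, as in the SM.

The anomalies are computed with the intrinsic charges. The fermions come in sets
of one left-handed doublet with $Y_0=y=\pm\frac12$ and two right-handed singlets
with $Y_0=y\pm\frac12$. Each set contributes
\begin{subequations}
\begin{align}
[K]^3&:\quad2-1-1=0,\\
[K]^2U(1)\text{ and }[\text{gravity}]^2U(1)&:\quad
2y-(y+\tfrac12)-(y-\tfrac12)=0,\\
[U(1)]^3&:\quad2y^3-(y+\tfrac12)^3-(y-\tfrac12)^3=-\tfrac32y,\\
[SU(2)]^2U(1)&:\quad y.
\end{align}
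\end{subequations}
All other local anomalies vanish by tracelessness. The only condition is thus
$\sum y=0$, or $N_+-N_-=n_\ell$. Dividing by $n$ gives
\begin{equation}\label{new}
N\kappa^+-N\kappa^--\frac{n_\ell}{n}=0.
\end{equation}
For $N=3$ and $n_\ell=n$, this is (\ref{old}).

Global anomalies are classified by $\Omega_5^{\rm Spin}(BG)$ \cite{GEM}. The
cohomology of $BG$ is torsion free and even, so only $H_4(BG;\Z_2)$ can
contribute in the Atiyah--Hirzebruch spectral sequence. The differentials into
and out of that term are dual to $Sq^2$ \cite{T}. Write $c_k$ for the Chern
classes of $U(2)$ and $c_k^\pm$ for those of $SU(N_\pm)$. Then
\begin{equation}
Sq^2c_1=c_1^2,\quad Sq^2c_1^2=0,\quad Sq^2c_2=c_1c_2,\quad
Sq^2c_2^\pm=c_3^\pm.
\end{equation}
So $H^2\to H^4\to H^6$ is exact modulo 2, and the bordism group vanishes.

All fields other than the $G_0$ gauge bosons, the quarks, the leptons and one
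scalar doublet have masses proportional to $f$. Integrating them out adds only
operators suppressed by powers of $1/f$. This establishes the following.

\medskip\noindent\textbf{Theorem 1.} \emph{The theory of Section~\ref{model} is
free of local and global anomalies if and only if $N(n_+-n_-)=n_\ell$. Color is
unbroken. The low-energy limit is the $N$-color SM with $n$ quark generations of
charges $(\kappa^+,-\kappa^-)$, $n_\ell$ lepton generations including $\nu_R$,
and arbitrary Yukawa matrices. If $n_\ell=n$, then $\kappa^\pm=(N\pm1)/2N$. For
three colors this gives}
\begin{equation}
\kappa^+=\tfrac23,\qquad\kappa^-=\tfrac13,\qquad n\equiv0\pmod3.
\end{equation}

For $N=3$, the smallest solution with any leptons is $(n_+,n_-,n_\ell)=(2,1,3)$.
It has $K=SU(7)\times SU(4)$, and the equality $n=n_\ell=3$ comes out without
being imposed. Its heavy fermions have charges $3$ and $2$. The identity
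component of (\ref{G0}) is $\det u=(\det w)^2$, which becomes
$S(U(3)\times U(2))$ under $u\to u/\det w$. The $\pi^0\to2\gamma$ amplitude has
the standard factor $3[(\kappa^+)^2-(\kappa^-)^2]=1$.

The intrinsic charges can be seen in lepton--quark scattering at spacelike
momentum transfer $p^2\gg v^2$. Let $A_0$ be the gauge field of $Y_0$. Let
$A_\pm$ be those of $T^{(\pm)}=\mathrm{diag}(1,\dots,1,-Nn_\pm)$, with couplings
absorbed into the fields. In the vacuum (\ref{vac}) these three fields mix only
with each other. Their quadratic form is
\begin{equation}
p^2\bigl(g_0^{-2}A_0^2+k_+A_+^2+k_-A_-^2\bigr)
+\mu_1(A_--A_+-A_0)^2+\mu_2(\kappa^+A_++\kappa^-A_-)^2,
\end{equation}
where $k_\pm=2Nn_\pm N_\pm/g_\pm^2$, $\mu_1=2Nn_+n_-f^2$ and $\mu_2=2N^2n^2f^2$.

A lepton is a source for $A_0$ only. Solving the equations for $A_\pm$ gives
$A_+=-\kappa^-(p^2)A_0$ and $A_-=\kappa^+(p^2)A_0$, with
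\begin{equation}\label{run}
\kappa^\pm(p^2)=\frac{\mu_1(k_\pm p^2+\mu_2\kappa^\pm)}
{k_+k_-p^4+\bigl[k_+(\mu_1+\mu_2(\kappa^-)^2)
+k_-(\mu_1+\mu_2(\kappa^+)^2)\bigr]p^2+\mu_1\mu_2}.
\end{equation}
Normalized to scattering on a lepton target, the quarks therefore show the
charges
\begin{equation}
(1,0)-\kappa^-(p^2)\ \text{ in }E_+,\qquad
(0,-1)+\kappa^+(p^2)\ \text{ in }E_-.
\end{equation}
These are the fractional charges for $p^2\ll f^2$, and they tend to the integer
charges as $p^2\to\infty$.

The scale $f$ cannot be arbitrarily high. Restricting the kinetic terms to
$G_0$ gives, for $SU(7)\times SU(4)$,
\begin{equation}\label{match}
\frac1{g_s^2}=\frac2{g_+^2}+\frac1{g_-^2},\qquad
\frac1{g_Y^2}=\frac1{g_0^2}+\frac{14}{3g_s^2}+\frac6{g_-^2}.
\end{equation}
The SM couplings can thus be matched exactly when $g_s^2>\frac{14}3g_Y^2$ at the
breaking scale. As an estimate, one-loop SM running from
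$\alpha_Y^{-1}(M_Z)\simeq98.4$ and $\alpha_s^{-1}(M_Z)\simeq8.5$ limits that
scale to about $10^3$~TeV. The new couplings are then not small, so loop
corrections to (\ref{run}) may be sizable.

The limit weakens in a larger model with $N_\pm=Nn_\pm+k$ and
$\tr S^\dagger S=k$. Then $S$ has rank $k$, an extra $SU(k)$ acts on the heavy
fields only, and (\ref{current}) and (\ref{new}) are unchanged. The coefficient
$14/3$ in (\ref{match}) becomes $2/3+4/k$.

\subsection{Minimality}

With three colors and $n_\ell=n$, the models above have $4n+2$ fermion doublets,
counting each color separately. The next result shows that this cannot be
improved, whatever the group, the representations and the scalar sector.

\medskip\noindent\textbf{Theorem 2.} \emph{An iquark model with $n$ generations
has at least $4n+2$ doublets. Suppose it has exactly that many.}

\emph{(i) If the lepton doublets are $K$-singlets, then $R_+$ contains $2n/3$ of
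the quark generations and $R_-$ contains $n/3$. In particular, $3$ divides $n$.}

\emph{(ii) If $n=3$, with no assumption on the leptons, the content under color
and $Y$ is one of}
\begin{align*}
\text{(A)}\quad&R_+=2(\mathbf3_{1/6})\oplus\mathbf1_{5/2},&
&R_-=\mathbf3_{1/6}\oplus3(\mathbf1_{-1/2})\oplus\mathbf1_{-5/2},\\
\text{(B)}\quad&R_+=\mathbf3_{1/6}\oplus3(\mathbf1_{-1/2})\oplus\mathbf1_{9/2},&
&R_-=2(\mathbf3_{1/6})\oplus\mathbf1_{-9/2}.
\end{align*}
\emph{In case (A), the algebra through which $K$ acts on the doublets is
$su(7)\oplus su(4+r)\oplus\mathfrak l$, where $0\leq r\leq3$ and $\mathfrak l$
acts only on $3-r$ lepton doublets. In case (B) it is $su(7)\oplus su(7)$.}
\medskip

Since $X$ is traceless, the mean of $Y$ on $R_\pm$ is $\pm\frac12$. The total
trace of $Y$ vanishes, so $\dim R_+=\dim R_-$. Standard doublets have
$Y\leq\frac16$. Hence $R_+$ contains a nonstandard doublet with $Y\geq\frac12$,
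and the remainder also contains its conjugate. This proves the bound.

At equality, $\dim R_\pm=2n+1$ and the remainder is
$\mathbf1_y\oplus\mathbf1_{-y}$. The state $\mathbf1_y$ lies in $R_+$, and
$y>\frac12$. The state $\mathbf1_{-y}$ lies in $R_-$. Otherwise every state of
$R_-$ would have $Y\geq-\frac12$, and the mean would force $2n+1$ lepton
doublets. So if $R_+$ contains $n_+$ quark doublets and $\ell_+$ lepton doublets,
\begin{equation}
3n_++\ell_+=2n.
\end{equation}
Leptons that are $K$-singlets have $Y_0=Y=-\frac12$. Then $\ell_+=0$, which gives
(i). For $n=3$ the solutions are $(n_+,\ell_+)=(2,0)$ and $(1,3)$. The condition
$\tr_{R_+}Y=\frac72$ gives $y=\frac52$ and $y=\frac92$ respectively.

It remains to find the algebra. The trace of $X=Y\mp\frac12$ vanishes on each
irreducible summand of $R_\pm$. Its values on the color multiplets are
\begin{align*}
\text{(A)}\quad&R_+:\ (-1,-1,2),&&R_-:\ (2,0,0,0,-2),\\
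\text{(B)}\quad&R_+:\ (-1,-1,-1,-1,4),&&R_-:\ (2,2,-4).
\end{align*}
Three of these four representations are therefore irreducible. In case (A),
$R_-$ has an irreducible summand of dimension $4+r$ containing the triplet,
$\mathbf1_{-y}$ and $r$ leptons. None of the four irreducible pieces is
self-conjugate, because the spectrum of $X$ on it is not symmetric about zero.

Up to conjugation, the non-self-conjugate irreducible representations of
semisimple algebras in dimensions $4$ to $7$ are the defining representations of
$su(m)$, the $\mathbf6$ of $su(3)$, and the $(\two,\mathbf3)$ of
$su(2)\oplus su(3)$. The last two cannot restrict to color as a triplet and three
singlets. So $K$ acts on each piece as the full $su(m)$, through one simple
ideal.

The ideals for $R_+$ and $R_-$ are distinct. If they coincided, the two pieces
would be equivalent or conjugate, yet they contain different numbers of triplets.
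Finally, $su(m)$ with $m\geq4$ acts trivially on the remaining leptons, which
span at most three dimensions. This proves (ii).

Thus $su(7)\oplus su(4)$ is the unique smallest algebra for a minimal
three-generation model.

\medskip\noindent\textbf{Remark}: Part (i) needs minimality. For
$K=SU(4)\times SU(2)$, take $R_+=(\mathbf4,\mathbf1)$ and
$R_-=(\mathbf1,\two)\oplus2(\mathbf1,\mathbf1)$, with
$X=\mathrm{diag}(-\frac13,-\frac13,-\frac13,1)\oplus\mathrm{diag}(1,-1)$. These
eight doublets are one generation and the pairs $Y=\pm\frac12,\pm\frac32$.

\section{A Unified Model}\label{sec4}

In Table~\ref{tab} the leptons have the same electroweak charges as the fields
in $E_-$. The anomaly condition says that together they have dimension
$N_-+n_\ell=N_+$. They can therefore be merged into one multiplet. For three
generations the group is $SU(7)\times SU(7)\times U(2)$, and the fermions are
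\begin{equation}\label{uni}
(\mathbf7,\mathbf1)\otimes\bigl[\two_L\oplus1_R\oplus0_R\bigr]
\;\oplus\;
(\mathbf1,\mathbf7)\otimes\bigl[\twob_L\oplus(-1)_R\oplus0_R\bigr],
\end{equation}
where the weak singlets are labeled by $Q_0$. The anomalies cancel because the
two septets have equal dimension. The content is symmetric under exchanging the
two groups and conjugating $U(2)$.

To break the symmetry, let $\Sigma_{ba}$ and $S$ take values in the enlarged
$E_-=\C^7$, and add neutral scalars $\varphi_1,\varphi_2,\varphi_3\in E_-$.
Append to (\ref{pot}) the expressions
\begin{equation}
\varphi_r^\dagger\varphi_s-\delta_{rs},\qquad
\varphi_r^\dagger\Sigma_{ba},\qquad S^*\varphi_r,
\end{equation}
and add $\sum_r\varphi_r\varphi_r^\dagger$ to the second entry of (\ref{pb}).

The first condition makes the $\varphi_r$ an orthonormal frame. The group $SU(7)$
acts transitively on such frames, with stabilizer $SU(4)$, and every first-order
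solution is a rotation of the frame. Once the frame is fixed, the other two
conditions are linear and confine $\Sigma$ and $S$ to its orthogonal complement.
The vacuum problem and its linearization thus reduce to those of
Appendix~\ref{app}. The unbroken group is again (\ref{G0}), and every Goldstone
boson is eaten.

The three components along the $\varphi_r$ have $X=0$ and are the leptons. They
receive arbitrary Yukawa couplings as in (\ref{yuk}), with
$\varphi_r\varphi_s^\dagger$ in place of $\Pi_{ij}$. Auxiliary doublets for
$\varphi_s^\dagger\Phi$ and $\varphi_r\varphi_s^\dagger\Phi$ make these couplings
renormalizable.

The first septet of (\ref{uni}) contains two quark generations. The second
contains the remaining quark generation and all three lepton generations. This is
case (A) of Theorem~2 with $r=3$.

The phase transition conjectured in \cite{L1} left open the fate of the Goldstone
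bosons of broken color. That problem does not arise here, since quarks and
leptons are different components of a field in one vacuum. Delgado and Koren
\cite{DK} unify color with quark and lepton flavor in
$SU(12)\times SU(2)_L\times U(1)_R$, with no need for the heavy doublets found
here. By Theorem~2, such doublets are unavoidable once the $U(2)$ charges are
those of leptons.

\section{Summary}

Quarks can carry the integer electroweak charges of leptons in a renormalizable,
anomaly-free theory with unbroken color. This is impossible with the group and
matter content of \cite{L1}. The equations proposed there do hold once the
weights $\kappa^\pm$ are fractions of generations, fixed by the vacuum of a
semisimple strong group. In the minimal models with singlet leptons, $2/3$ and
$1/3$ are forced and the number of generations is a multiple of three.

The smallest model has the group $SU(7)\times SU(4)\times U(2)$. It reduces to
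the SM at low energy and predicts a stable proton, heavy fermions of charges $2$
and $3$, and the crossover (\ref{run}) to integer charges. It extends to a model
with all fermions in two septets.

We have not shown that these models agree with all data. The heavy gauge bosons
can mediate flavor-changing processes, and the resulting lower limits on $f$ must
be compared with the upper limit from (\ref{match}). The decays and cosmology of
the heavy states also remain to be studied.

\appendix
\section{The Vacuum}\label{app}

Suppose every expression in (\ref{pot}) vanishes. Multiply the first entry of
(\ref{pb}) on the right by $S$ and use $\Sigma_{ba}S=0$. This gives
$SS^\dagger S=S$. Since $\tr S^\dagger S=1$, we have $S=e_+e_-^T$ for unit
vectors $e_\pm$.

By (\ref{pc}), each $\Sigma_{ba}$ annihilates $e_+$ and has range orthogonal to
$e_-$. So the $\Pi_{ij}$ act on $E^\perp=e_+^\perp\oplus e_-^\perp$, which has
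dimension $Nn$. They satisfy $\Pi_{ij}^\dagger=\Pi_{ji}$, and (\ref{pb}) gives
$\sum_i\Pi_{ii}=1$ on $E^\perp$. We claim that
\begin{equation}\label{units}
\Pi_{ij}\Pi_{kl}=\delta_{jk}\Pi_{il}.
\end{equation}

When both factors are $\Sigma$ or $\Sigma^\dagger$, this is either trivial or is
(\ref{pa}). Next, (\ref{pa}) gives
\begin{equation}\label{step}
\Sigma_{ba}P_{a'a''}=\Sigma_{ba}\Sigma_{ba'}^\dagger\Sigma_{ba''}
=\delta_{aa'}P'_{bb}\Sigma_{ba''}.
\end{equation}
Setting $a''=a'$ and summing over $a'$ shows that
$\Sigma_{ba}=\Sigma_{ba}P_{aa}=P'_{bb}\Sigma_{ba}$. Hence the right side of
(\ref{step}) is $\delta_{aa'}\Sigma_{ba''}$. Similarly,
\begin{equation}
P'_{b''b'}\Sigma_{ba}=\Sigma_{b''a}\Sigma_{b'a}^\dagger\Sigma_{ba}
=\delta_{bb'}\Sigma_{b''a}.
\end{equation}
The other cases of (\ref{units}) follow by taking adjoints and by writing $P$ and
$P'$ as products.

The $\Pi_{ij}$ are therefore matrix units, and $E^\perp\cong\C^n\otimes\C^N$.
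Every minimum is thus related to (\ref{vac}) by $U(N_+)\times U(N_-)$. The
stabilizer of (\ref{vac}) in that group consists of the pairs
$(1\otimes u\oplus z,\;1\otimes u\oplus z^{-1})$. Their determinants,
$\bigl((\det u)^{n_+}z,\;(\det u)^{n_-}z^{-1}\bigr)$, take every value in
$U(1)^2$. Hence $K$ alone is transitive on the minima.

The potential is a sum of squares. The kernel of its Hessian therefore consists
of the variations that keep (\ref{pot}) zero to first order. Linearizing
$SS^\dagger S=S$ gives
\begin{equation}
(1-SS^\dagger)\,\delta S\,(1-S^\dagger S)=0,\qquad
\mathrm{Re}\,\tr(S^\dagger\delta S)=0.
\end{equation}
These conditions say that $\delta S$ is an infinitesimal unitary rotation, so we
may set $\delta S=0$.

The derivation of (\ref{units}) used only sums and products. It therefore holds
to first order for $\widehat\Pi_{ij}=\Pi_{ij}+\delta\Pi_{ij}$. Fix a label $o$
and put $U=\sum_i\widehat\Pi_{io}\Pi_{oi}$. This operator preserves each
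$e_\pm^\perp$, and to first order
\begin{equation}
U\Pi_{ij}=\widehat\Pi_{ij}U,\qquad
U^\dagger U=1+\sum_i\Pi_{io}\,\delta\Pi_{oo}\,\Pi_{oi}=1.
\end{equation}
The last step uses $\Pi_{oo}\,\delta\Pi_{oo}\,\Pi_{oo}=0$, which follows from
$\widehat\Pi_{oo}^2=\widehat\Pi_{oo}$. Every zero mode is thus tangent to the
gauge orbit, and all transverse modes are massive.

\end{document}
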